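\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\B}{\mathscr{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\renewcommand{\Pr}{\mathbb{P}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\ML}{Martin-L\"of }
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\KM}{\mathit{KM}}
\newcommand{\cdim}{\mathrm{cdim}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\ind}{\mathbf{1}}

\title{The complexity of the zeros of\\ Martin-L\"of random Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

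\begin{document}
\maketitle

\begin{abstract}
We answer the two questions of Allen, Bienvenu and Slaman on the zeros of \ML random Brownian paths. We show (1) that a real $x>0$ is a zero of some \ML random path if and only if $\sum_n 2^{n/4-K(x\uh n)/2}<\infty$, (2) that every \ML random path has zeros of every effective dimension $\alpha\in[1/2,1]$, and that they form a set of Hausdorff dimension $\alpha-1/2$, and (3) that the initial segment complexity of any zero of one \ML random path is matched to within $O(\sqrt n)$ by a zero of any other, this error term being optimal.
\end{abstract}

\section{Background and notation}

\subsection{Brownian motion and its zeros}

A continuous function is a \emph{\ML random path} if it passes every effective test for Wiener measure. These functions go back to Asarin and Pokrovskii~\cite{AP} and Fouch\'e~\cite{Fouche}. The effective dimension of the points they visit was studied by Kjos-Hanssen and Nerode~\cite{KHN}, and their zeros by Allen, Bienvenu and Slaman~\cite{ABS}. The main theorem of~\cite{ABS} says that a positive zero of a \ML random path has effective dimension at least $1/2$, and that every real of effective dimension greater than $1/2$ is a zero of some such path. Two questions were left open. The first is whether the positive zeros of each \ML random path realize all dimensions in $[1/2,1]$. The second is whether being a zero is preserved when the prefix-free complexity $K$, or the a priori complexity $\KM$, of the initial segments is increased. The $\KM$ half of the second question was addressed by Miller and Rute~\cite{MR}; we discuss their work in Section~\ref{sec:complexity}.

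In this article we give positive answers to both questions. We prove that $x>0$ is a zero of some \ML random path if and only if
\[
\sum_n \sqrt{2^{\,n/2-K(x\uh n)}}<\infty
\]
(Theorem~\ref{thm:char}). We then determine which functions $n\mapsto K(x\uh n)$ occur among the zeros of an arbitrary fixed \ML random path. We do so to within $O(\sqrt n)$ in general, to within $O(\log n)$ above dimension $1/2$, and we prescribe them to within $O(1)$ under a further condition on their slope (Theorem~\ref{thm:profile}). None of these error terms can be lowered. The dimension spectrum is obtained as a special case (Corollary~\ref{cor:spectrum}).

We write $\Pr$ for Wiener measure on $C[0,1]$, $\B$ for the Brownian motion, and $B$ for an individual path. The zero set of $B$ is $Z_B$. Elements of $2^\omega$ are identified with reals in $[0,1]$. For a string $\sigma$, $[\sigma]$ is the cylinder above $\sigma$ and $I_\sigma$ is the corresponding closed dyadic interval. For a finite measure $\mu$ on $2^\omega$ we write $\mu(\sigma)$ for $\mu([\sigma])$ and $\|\mu\|$ for the total mass; atomless measures on $2^\omega$ and on $[0,1]$ are identified. A \emph{step function} is a rational-valued function on $2^\omega$ which depends on finitely many bits, and we also regard it as a function on $[0,1]$. Logarithms are in base $2$, $\cdim(x)=\liminf_n K(x\uh n)/n$, and $\dim$ is Hausdorff dimension. We refer to~\cite{DH} for Kolmogorov complexity and to~\cite{MP,RY} for Brownian motion. Results of~\cite{ABS} are numbered as in the arXiv version.

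\subsection{Effective aspects}

An \emph{integrable test} is a lower semicomputable function $C[0,1]\to[0,\infty]$ with finite expectation. Such a function is finite at every \ML random path~\cite{Gacs}. We let $\mathcal K_k$ be the complement of the $k$-th level of a universal \ML test. These sets consist of \ML random paths, satisfy $\Pr(\mathcal K_k)\ge 1-2^{-k}$, and are effectively compact uniformly in~$k$~\cite{HR}.

We need two facts about zeros. The first is a consequence of the arcsine law (see \cite[Proposition 3.1]{ABS}): for $a,\epsilon>0$,
\begin{equation}\label{eq:arcsine}
\Pr\big(Z_\B\cap[a,a+\epsilon]\neq\emptyset\big)\le\sqrt{\epsilon/a}.
\end{equation}
The second is that a \ML random path which has a zero in a rational interval $[a,b]$, with $0<a<b$, takes both signs on that interval \cite[Corollary 2.9 and Proposition 3.5]{ABS}. Taking both signs on an interval is an effectively open condition. These facts give the following lemma, which is contained in the proof of \cite[Theorem 4.8]{ABS}.

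\begin{lemma}\label{lem:count}
If $B$ is \ML random and $a>0$ is rational, then
\[
\sum\big\{2^{|\sigma|/2-K(\sigma)} : I_\sigma\subseteq[a,1],\ I_\sigma\cap Z_B\ne\emptyset\big\}<\infty .
\]
\end{lemma}

\begin{proof}
Replace the condition $I_\sigma\cap Z_B\ne\emptyset$ by ``$B$ takes both signs on $I_\sigma$''. By~\eqref{eq:arcsine} and Kraft's inequality, the resulting sum is an integrable test.
\end{proof}

\subsection{Local time}

Let $L^u_t$ be the local time of $\B$ at level $u$ up to time $t$, normalized as an occupation density, and let $L$ be the random measure with $L[0,t]=L^0_t$. We use the following classical facts \cite[Chapter VI]{RY}. Almost surely $L$ is atomless and carried by $Z_\B$. The variable $L[0,t]$ has the law of $|\B(t)|$. By Tanaka's formula and the It\^o isometry, $\E|L^u_t-L^0_t|=O(|u|^{1/2})$ uniformly for $|u|\le1$ and $t\le 1$. Finally, for a step function $h$,
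\begin{equation}\label{eq:moments}
\E\int h\,dL=\int_0^1\frac{h(t)}{\sqrt{2\pi t}}\,dt,\qquad
\E\Big(\int h\,dL\Big)^2=\frac1\pi\iint_{s<t}\frac{h(s)h(t)}{\sqrt{s(t-s)}}\,ds\,dt .
\end{equation}

\section{Local time of \ML random paths}

In this section we prove a concentration inequality which holds on each \ML random path, for all step functions at once.

\subsection{Computability and positivity}

Fouch\'e and Mukeru~\cite{FM} showed that every \ML random path has a local time. We derive directly the form of this result that we need. Let $\varphi_k(u)=2^k\max(0,1-2^k|u|)$, and for a path $B$ let
\[
L_{B,k}(\sigma)=\int_{I_\sigma}\varphi_k(B(t))\,dt,\qquad L_B(\sigma)=\lim_k L_{B,k}(\sigma)
\]
when the limit exists. By the occupation formula, $\E|L_{\B,k}(\sigma)-L(I_\sigma)|=O(2^{-k/2})$ uniformly in~$\sigma$. In particular $L_\B=L$ almost surely.

\begin{lemma}\label{lem:efflocal}
Let $B$ be \ML random. Then $L_B$ is a well-defined finite measure on $2^\omega$, and $L_B(\sigma)=0$ whenever $I_\sigma\cap Z_B=\emptyset$. Moreover, let $\mathbf t$ be a lower semicomputable function, with values in $[0,\infty]$, of a path and of a family of reals indexed by strings. If $\E\,\mathbf t(\B,L_\B)<\infty$, then $\mathbf t(B,L_B)<\infty$.
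\end{lemma}

\begin{proof}
The function
\[
D(B)=\sum_{k,\sigma}2^{k/4}\,4^{-|\sigma|}\,|L_{B,k+1}(\sigma)-L_{B,k}(\sigma)|
\]
is an integrable test. If $D(B)\le r$, then all the limits exist and $|L_B(\sigma)-L_{B,k}(\sigma)|\le r4^{|\sigma|}2^{-k/4}$. Additivity passes to the limit, and if $B$ has no zero in $I_\sigma$ then $L_{B,k}(\sigma)=0$ for large~$k$. This proves the first assertion. The same estimate shows that $L_B$ is computable from $B$ on the effectively closed set $\{D\le r\}$, uniformly in the integer~$r$. Hence the sets $\{B: D(B)>r\text{ or }\mathbf t(B,L_B)>r\}$ are uniformly effectively open. They have measure $O(1/r)$, so a \ML random path lies outside one of them.
\end{proof}

\begin{lemma}\label{lem:positive}
If $B$ is \ML random, $0\notin I_\rho$ and $I_\rho\cap Z_B\neq\emptyset$, then $L_B(\rho)>0$.
\end{lemma}

\begin{proof}
Write $I_\rho=[a,b]$, let $0<\delta<b-a$, and let $T$ be the first zero of $\B$ after time~$a$. By~\eqref{eq:arcsine}, $\Pr(b-\delta<T\le b)=O(\sqrt\delta)$. Given $T\le b-\delta$, the local time on $[T,T+\delta]$ has the law of $|\B(\delta)|$, so it is less than $\delta$ with probability at most $\sqrt\delta$. Thus
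\[
\Pr\big(T\le b\text{ and }L(I_\rho)<\delta\big)=O(\sqrt\delta).
\]
Consider the function equal to $|L_B(\rho)|^{-1/4}$ if $B$ takes both signs on $I_\rho$, and to $0$ otherwise. It has finite expectation by this estimate, and Lemma~\ref{lem:efflocal} applies to it.
\end{proof}

\subsection{A concentration inequality}

For a step function $g$, put
\[
\eta(g)=2\Big(\|g\|_\infty\cdot\max_{s,t}\Big|\int_s^t g(r)\,dr\Big|\Big)^{1/2}.
\]
Note that $\eta(\lambda g)=|\lambda|\eta(g)$, and that $\eta(g)^2$ is a rational which can be computed from~$g$. The next lemma is a signed relative of Khas'minskii's lemma on additive functionals.

\begin{lemma}\label{lem:exp}
If $\eta=\eta(g)\le1/2$, then $\E\exp\big(\int g\,dL-2\eta\int|g|\,dL\big)\le 3/2$.
\end{lemma}

\begin{proof}
We may assume $g\ne0$. Let $H=\|g\|_\infty$ and $Q=\max_{s,t}|\int_s^tg|$. Fix $s\in[0,1]$ and split the integral below at $s+Q/H$. Bounding the first part trivially, and the second by the second mean value theorem, we get
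\begin{equation}\label{eq:potential}
\Big|\int_s^1\frac{g(r)}{\sqrt{2\pi(r-s)}}\,dr\Big|\le\frac{2\sqrt{HQ}+\sqrt{HQ}}{\sqrt{2\pi}}\le\eta .
\end{equation}
Let $A_t=\int_0^tg\,dL$ and $S_t=\int_0^t|g|\,dL$. Let $M_t=\E(A_1\mid\mathcal F_t)$, a continuous martingale in the Brownian filtration, and let $u_t=M_t-A_t$.

We claim that $|u_t|\le\eta$. Fix $t$, and let $T$ be the first zero in $[t,1]$, or $1$ if there is none. Then $A_T=A_t$. By the strong Markov property and~\eqref{eq:moments}, $\E(A_1-A_T\mid\mathcal F_T)$ is the integral in~\eqref{eq:potential} with $s=T$. Conditioning on $\mathcal F_t$ gives $|u_t|\le\eta$ almost surely, and by continuity this holds for all $t$ simultaneously.

The process $Y=\exp(A-2\eta S)$ is continuous and of finite variation, so
\[
d\big(Y(1+u)\big)=Y\,dM+Y\big(u\,dA-2\eta(1+u)\,dS\big).
\]
Since $u\,dA\le\eta\,dS$ and $2(1+u)\ge1$, the last term is nonpositive. So $Y(1+u)$ is a positive local supermartingale, hence a supermartingale. As $u_1=0$, we obtain $\E Y_1\le1+u_0\le3/2$.
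\end{proof}

Step functions are finite objects, so each has a complexity $K(g)$.

\begin{proposition}\label{prop:conc}
For every \ML random $B$ there is a constant $c$ such that, for all step functions $g$ with $\eta(g)\le1/2$,
\begin{equation}\label{eq:conc}
\Big|\int g\,dL_B\Big|\le2\eta(g)\int|g|\,dL_B+K(g)+c .
\end{equation}
In particular $L_B(\sigma)=O\big((|\sigma|+1)2^{-|\sigma|/2}\big)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:exp}, applied to $g$ and to $-g$, the sum
\[
\sum_{g\,:\,\eta(g)\le1/2}2^{-K(g)}\exp\Big(\Big|\int g\,dL_B\Big|-2\eta(g)\int|g|\,dL_B\Big)
\]
has expectation at most~$3$. By Lemma~\ref{lem:efflocal} it is finite at~$B$, and \eqref{eq:conc} follows. For the last assertion take $g=2^{\lfloor|\sigma|/2\rfloor-3}\,\ind_{[\sigma]}$, for which $\eta(g)\le1/4$ and $K(g)=O(|\sigma|+1)$.
\end{proof}

\section{Hitting a set with a zero}

We now ask when $Z_B$ meets a given set. We first recall the classical answer for the random variable $\B$, and then give a criterion which applies to each individual \ML random path.

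\subsection{Hitting probabilities and energy}

The \emph{potential} and the \emph{energy} of a finite measure $\mu$ on $2^\omega$ are
\[
V_\mu(x)=\sum_n2^{n/2}\mu(x\uh n),\qquad \En(\mu)=\int V_\mu\,d\mu=\sum_\sigma2^{|\sigma|/2}\mu(\sigma)^2 .
\]
Note that $\int V_\mu\,d\nu=\int V_\nu\,d\mu$. The following lemma is classical (see~\cite{BPP,PP}), and we include its short proof.

\begin{lemma}\label{lem:hit}
For each $a>0$ there is a constant $C$ with the following property. Let $A\subseteq[a,1]$ be a finite union of closed dyadic intervals and let $p=\Pr(Z_\B\cap A\ne\emptyset)$. Then:
\begin{itemize}
\item[(i)] there is an atomless measure $\nu$ on $A$ with $\|\nu\|=p$ and $\En(\nu)\le Cp$;
\item[(ii)] every measure $\mu$ on $A$ whose density is a step function satisfies $\|\mu\|^2\le Cp\,\En(\mu)$.
\end{itemize}
\end{lemma}

\begin{proof}
For atomless $\mu$, the energy is comparable to $R(\mu)=\iint|s-t|^{-1/2}d\mu(s)d\mu(t)$. Indeed, the sum of $2^{n/2}$ over those $n$ with $s\uh n=t\uh n$ is at most $4|s-t|^{-1/2}$, so $\En(\mu)\le4R(\mu)$. Conversely, $|s-t|^{-1/2}\le\sqrt2\sum_n2^{n/2}\ind_{\{|s-t|\le2^{-n}\}}$, and the set $\{|s-t|\le2^{-n}\}$ has $\mu\times\mu$-measure at most $3\sum_{|\sigma|=n}\mu(\sigma)^2$. So $R(\mu)\le3\sqrt2\,\En(\mu)$.

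(i) Let $\nu$ be the distribution of the first zero in $A$, restricted to the event that there is one. It has mass $p$ and no atoms. For $t\in[a,1]$, the strong Markov property gives
\[
\Pr(|\B(t)|<\epsilon)\ge\int_{s<t}\Pr(|\B(t-s)|<\epsilon)\,d\nu(s).
\]
Divide by $2\epsilon$ and let $\epsilon\to0$. By Fatou's lemma, $\int_{s<t}(t-s)^{-1/2}d\nu(s)\le a^{-1/2}$. Hence $R(\nu)\le2a^{-1/2}p$.

(ii) Let $h$ be the density of $\mu$ and let $Y=\int h\,dL$. By~\eqref{eq:moments}, $\E Y\ge\|\mu\|/\sqrt{2\pi}$ and $\E Y^2\le a^{-1/2}R(\mu)$. Almost surely $Y=0$ if there is no zero in $A$, so $(\E Y)^2\le p\,\E Y^2$ by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Sets which every random path hits}

The effective version of Kahane's theorem in~\cite{ABS} applies to $\Pi^0_1$ classes. The next theorem applies to uncountably many closed sets, and a path need not be random relative to them. We only ask that the $n$-th level of the set can be described with $O(n)$ bits. Combining a large deviation bound with a union bound at each scale, in order to treat an uncountable family of measures at once, is a method developed by Shmerkin and Suomala~\cite{SS} for other random sets. Here the union bound is the term $K(g)$ in~\eqref{eq:conc}.

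\begin{definition}
A probability measure $\mu$ on $2^\omega$ is \emph{tame} if all $\mu(\sigma)$ are rational and the list $\mu_{[n]}=(\mu(\sigma))_{|\sigma|=n}$ satisfies $K(\mu_{[n]})=O(n+1)$.
\end{definition}

\begin{theorem}\label{thm:hitting}
Let $\mu$ be tame, put
\[
\delta_n=2^{n/2}\max_{|\sigma|=n}\mu(\sigma),\qquad r_n=\sum_{j\ge n}(j+1)^3\delta_j,
\]
and assume $r_0<\infty$. Let $B$ be \ML random and let $I_\rho$ be a dyadic interval which meets $Z_B$ and does not contain~$0$. Then there are $N\ge|\rho|$ and a nonzero finite measure $\nu$ on $2^\omega$ such that:
\begin{itemize}
\item[(i)] every point of $\supp(\nu)$ is a zero of $B$ of the form $\tau y$, where $\rho\preceq\tau$, $|\tau|=N$ and $y\in\supp(\mu)$;
\item[(ii)] $\nu(\pi)=O(r_n)$ for all $n$ and all strings $\pi$ of length $N+n$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $N\ge\max(8,|\rho|)$ be a multiple of~$4$, to be fixed later. Let $h_n$ be the step function which vanishes outside $[\rho]$ and equals $2^n\mu(\sigma)$ on $[\tau\sigma]$ whenever $\rho\preceq\tau$, $|\tau|=N$ and $|\sigma|=n$. Thus $h_0=\ind_{[\rho]}$. For $|\pi|\le N+n$ put
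\[
w_n(\pi)=\int_{[\pi]}h_n\,dL_B .
\]

We apply Proposition~\ref{prop:conc} to a multiple of $g=(h_{n+1}-h_n)\ind_{[\pi]}$. Since $0\le h_{n+1}\le2h_n$, we have $|g|\le h_n\ind_{[\pi]}\le2^{n/2}\delta_n$. The Lebesgue integral of $g$ over each dyadic interval of length $2^{-N-n}$ is zero, so $|\int_s^tg|\le2^{-N-n}\|g\|_\infty$ for all $s,t$. Therefore $\eta(g)\le2^{1-N/2}\delta_n$. Let $\lambda$ be the integer power of $2$ such that
\[
\lambda\le\frac{2^{N/4}}{(n+1)^2\delta_n}<2\lambda .
\]
Then $\eta(\lambda g)\le2^{1-N/4}(n+1)^{-2}\le1/2$. The function $\lambda g$ is computable from $N$, $\rho$, $\pi$ and $\mu_{[n+1]}$. So $K(\lambda g)+c\le CN(n+1)$, where $c$ is the constant in~\eqref{eq:conc} and $C$ does not depend on $N$, $n$ or~$\pi$. Apply~\eqref{eq:conc} to $\lambda g$ and divide by~$\lambda$. With $\epsilon_N=\max(4,2CN)\,2^{-N/4}$, this gives
\begin{equation}\label{eq:step}
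|w_{n+1}(\pi)-w_n(\pi)|\le\epsilon_N\Big(\frac{w_n(\pi)}{(n+1)^2}+(n+1)^3\delta_n\Big).
\end{equation}
Since $\sum_n(n+1)^{-2}<2$, iterating~\eqref{eq:step} yields
\begin{equation}\label{eq:gronwall}
w_j(\pi)\le e^{2\epsilon_N}\big(w_n(\pi)+\epsilon_Nr_n\big)\qquad(j\ge n,\ |\pi|\le N+n).
\end{equation}
The increments in~\eqref{eq:step} are therefore summable, and $\nu(\pi)=\lim_jw_j(\pi)$ exists for every~$\pi$. This function is additive, so it defines a finite measure.

When $\pi$ is the empty string, $w_0(\pi)=L_B(\rho)$, and \eqref{eq:step} and~\eqref{eq:gronwall} give
\[
\big|\,\|\nu\|-L_B(\rho)\big|\le\epsilon_N\Big(2e^{2\epsilon_N}\big(L_B(\rho)+\epsilon_Nr_0\big)+r_0\Big).
\]
The right-hand side tends to $0$ as $N\to\infty$, and $L_B(\rho)>0$ by Lemma~\ref{lem:positive}. We fix $N$ so large that $\nu\ne0$.

If $|\tau|=N$ and $\nu(\tau\sigma)>0$, then $\rho\preceq\tau$, $\mu(\sigma)>0$ and $L_B(\tau\sigma)>0$. In particular $I_{\tau\sigma}$ meets the closed set $Z_B$. This proves~(i). For $|\pi|=N+n$, Proposition~\ref{prop:conc} gives $w_n(\pi)\le2^{n/2}\delta_nL_B(\pi)=O((n+1)\delta_n)$, and (ii) follows from~\eqref{eq:gronwall}.
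\end{proof}

\section{The complexity of zeros}\label{sec:complexity}

There are two problems to consider:
\begin{enumerate}
\item Which reals are zeros of some \ML random path?
\item Which initial segment complexities occur among the zeros of a given \ML random path?
\end{enumerate}

For the first, Allen, Bienvenu and Slaman proved that $\sum_n2^{n/2-K(x\uh n)}<\infty$ is necessary, and gave a sufficient condition in terms of $\KM$ \cite[Theorems 4.8 and 4.10]{ABS}. Following Diamondstone and Kjos-Hanssen~\cite{DK}, a real is \emph{$1/2$-energy random} if it is random for some measure of finite energy. Miller and Rute~\cite{MR} proved that this holds if and only if $\sum_n2^{n/2-\KM(x\uh n)}<\infty$, and they announced a forthcoming paper of Rute on the exact correspondence between this notion and Brownian zeros. The equivalence of (i) and (iii) in Theorem~\ref{thm:char} should therefore be credited to them; we include a proof because it takes only a few more lines. Our contribution is condition~(ii), which as far as we know is new also as a characterization of energy randomness.

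For the second, it was known that the dimensions of the positive zeros are almost surely dense in $[1/2,1]$ (see~\cite{KHN} and the discussion in \cite[Section 4]{ABS}). For every \ML random path they include all computable $\alpha\in(1/2,1]$ \cite[Theorem 4.2]{ABS}, and an extension to $\mathbf 0'$-computable $\alpha$ is mentioned there.

\subsection{Which reals are zeros}

\begin{theorem}\label{thm:char}
For $x\in(0,1]$, the following are equivalent:
\begin{itemize}
\item[(i)] $x$ is a zero of some \ML random path;
\item[(ii)] $F(x)=\sum_n2^{n/4-K(x\uh n)/2}$ is finite;
\item[(iii)] $G(x)=\sum_n2^{n/2-\KM(x\uh n)}$ is finite.
\end{itemize}
\end{theorem}

The square root in (ii) reflects Duffin's description~\cite{Duffin} of conductance by extremal length: on a tree, capacity is a minimum of weighted sums of \emph{squares} of edge lengths. To use this effectively we need lengths which only increase as a set is enumerated, whereas the optimal ones do not. The following lemma provides them. Miller and Rute~\cite{MR} overcome the analogous difficulty for $\KM$.

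\begin{lemma}\label{lem:greedy}
From an enumeration of a set $W$ of strings one can compute measures $\mu_0\le\mu_1\le\cdots$, whose densities are step functions, such that:
\begin{itemize}
\item[(a)] each $\mu_s$ is carried by finitely many of the cylinders $[\sigma]$ with $\sigma\in W$;
\item[(b)] $\En(\mu_s)\le3\|\mu_s\|$ for all $s$;
\item[(c)] for each $\sigma\in W$, we have $V_{\mu_s}\ge1$ on $[\sigma]$ for all large~$s$.
\end{itemize}
\end{lemma}

\begin{proof}
Start with the zero measure. Suppose that $\sigma$ is enumerated when the current measure is~$\mu$. Choose $N\ge|\sigma|$ such that the density of $\mu$ depends only on the first $N$ bits. Then $V_\mu$ is constant on each cylinder of length $N$, and its values lie in $\Q(\sqrt2)$ and can be computed exactly. As long as $V_\mu<1$ on $[\tau]$ for some $\tau\succeq\sigma$ of length $N$, add to $\mu$ the measure $\lambda$ with density $\frac14\ind_{[\tau]}$. This loop ends, because $V_\mu\ge\|\mu\|$ and each pass adds mass $2^{-N-2}$. Properties (a) and (c) are clear. For (b), note that $V_\lambda\le\frac14\sum_n2^{-n/2}<1$, so that at each pass
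\[
\En(\mu+\lambda)-\En(\mu)=2\int V_\mu\,d\lambda+\int V_\lambda\,d\lambda\le3\|\lambda\| . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Fix a rational $a$ with $0<a<x$, and let $C$ be the constant of Lemma~\ref{lem:hit}.

\medskip\noindent\emph{(i) implies (ii).} For an integer $r\ge1$, let $S_r$ be the c.e.\ set of strings $\sigma$ such that $I_\sigma\subseteq[a,1]$ and $\sum_{\tau\preceq\sigma}2^{|\tau|/4-K(\tau)/2}>r$. Let $A$ be a finite union of intervals $I_\sigma$ with $\sigma\in S_r$, and take $p$ and $\nu$ as in Lemma~\ref{lem:hit}(i). By the Cauchy--Schwarz and Kraft inequalities,
\[
rp\le\int F\,d\nu=\sum_\sigma2^{-K(\sigma)/2}\cdot2^{|\sigma|/4}\nu(\sigma)\le\En(\nu)^{1/2}\le(Cp)^{1/2}.
\]
So $p\le C/r^2$. Let $\mathcal U_r$ be the set of paths which take both signs on $I_\sigma$ for some $\sigma\in S_r$. These sets are uniformly effectively open and $\Pr(\mathcal U_r)\le C/r^2$. If $F(x)=\infty$, then a \ML random path vanishing at $x$ would belong to all of them, which is impossible.

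\medskip\noindent\emph{(i) implies (iii).} Define $S_r$, $A$, $p$ and $\nu$ in the same way, using the partial sums of~$G$. It suffices to show that $p=O(1/r)$. Let $\nu'$ be the restriction of $\nu$ to $\{V_\nu\le2C\}$. By Markov's inequality $\|\nu'\|\ge p/2$. We have $V_{\nu'}\le2C$ everywhere: if $\nu'(y\uh n)>0$, then $y\uh n$ has an extension $z$ with $V_\nu(z)\le2C$, and so $\sum_{i\le n}2^{i/2}\nu'(y\uh i)\le2C$. The semimeasure $2^{-\KM}$ is bounded above by some probability measure~$\lambda$, which need not be computable. Hence
\[
\frac{rp}2\le\int G\,d\nu'\le\int V_\lambda\,d\nu'=\int V_{\nu'}\,d\lambda\le2C .
\]

\medskip\noindent\emph{Each of (ii) and (iii) implies (i).} Suppose that (i) fails. Let $W_k$ be the set of strings $\sigma$ such that $I_\sigma\subseteq[a,1]$ and no path in $\mathcal K_k$ has a zero in $I_\sigma$. Having no zero in $I_\sigma$ is an effectively open condition and $\mathcal K_k$ is effectively compact, so $W_k$ is c.e.\ uniformly in~$k$. No path in $\mathcal K_k$ vanishes at $x$, so by compactness $W_k$ contains a prefix of~$x$.

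Apply Lemma~\ref{lem:greedy} to $W_k$ to obtain measures $\mu^k_s$. Any finite union of intervals $I_\sigma$ with $\sigma\in W_k$ meets $Z_\B$ with probability at most $2^{-k}$. Thus Lemma~\ref{lem:hit}(ii) and property (b) give
\[
\|\mu^k_s\|^2\le C2^{-k}\En(\mu^k_s)\le3C2^{-k}\|\mu^k_s\| .
\]
The limit $\mu^k=\sup_s\mu^k_s$ is therefore a measure, lower semicomputable uniformly in $k$, with
\[
\|\mu^k\|\le3C2^{-k},\qquad\En(\mu^k)\le9C2^{-k},\qquad V_{\mu^k}(x)\ge1 .
\]
The function $\sigma\mapsto\sum_k2^{k/2}2^{|\sigma|/2}\mu^k(\sigma)^2$ is lower semicomputable and has a finite sum over all strings. By the coding theorem there is $c>0$ such that $2^{-K(\sigma)}\ge c^2\,2^{k/2}2^{|\sigma|/2}\mu^k(\sigma)^2$ for all $k$ and~$\sigma$. Taking square roots, we get
\[
F(x)\ge c\,2^{k/4}\sum_n2^{n/2}\mu^k(x\uh n)\ge c\,2^{k/4}
\]
for every $k$, so $F(x)=\infty$. Similarly, $\sum_k2^{k/2}\mu^k$ is a lower semicomputable finite measure, so it is $O(2^{-\KM})$. Hence $G(x)\ge c'2^{k/2}V_{\mu^k}(x)$ for some $c'>0$ and all $k$, and $G(x)=\infty$.
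\end{proof}

This answers both parts of \cite[Question 2]{ABS}.

\begin{corollary}
Let $x>0$ be a zero of some \ML random path. If $K(x\uh n)\le K(y\uh n)+O(1)$, or if $\KM(x\uh n)\le\KM(y\uh n)+O(1)$, then $y$ is a zero of some \ML random path.
\end{corollary}

For example, a real with $K(x\uh n)=n/2+c\log n+O(1)$ is a zero of some \ML random path exactly when $c>2$. Such reals exist by \cite[Theorem 4.11]{ABS}, and those with $1<c\le2$ show that the necessary condition of~\cite{ABS} is not sufficient. The threshold $2$ is visible on every path.

\begin{proposition}
For every \ML random $B$,
\[
\min_{x\in Z_B\setminus\{0\}}\ \limsup_n\frac{K(x\uh n)-n/2}{\log n}=2 .
\]
\end{proposition}

\begin{proof}
If the $\limsup$ is less than $2$, then $F(x)$ diverges by comparison with the harmonic series, so $x\notin Z_B$.

To attain the value $2$, choose a computable set $S$ of positive integers such that $s(n)=|S\cap[0,n)|$ equals $n/2+\log n+2\log\log n+O(1)$. Let $E$ be the set of sequences whose bit $0$ is $1$ and whose other bits outside $S$ are~$0$. Every $y\in E$ satisfies
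\[
K(y\uh n)\le s(n)+K(n)+O(1)\le n/2+2\log n+O(\log\log n).
\]
Let $E_j$ be the union of the intervals $I_{y\uh j}$ for $y\in E$, where $j\ge1$. Normalized Lebesgue measure on $E_j$ has energy at most $\sum_n2^{n/2-s(n)}<\infty$. By Lemma~\ref{lem:hit}(ii) and compactness, $\Pr(Z_\B\cap E\ne\emptyset)>0$.

We conclude by the argument of \cite[Theorem 3.11]{ABS}. The set $\mathcal U$ of paths with no zero in $E$ is effectively open and has measure less than~$1$. The map $B\mapsto2B(\cdot/4)$ is computable and measure preserving, and it is ergodic by Blumenthal's 0-1 law. For such a map, the orbit of a \ML random point cannot stay in an effectively open set of measure less than~$1$~\cite{BDHMS}. So $B$ has a zero $4^{-k}y$ with $y\in E$, and the factor $4^{-k}$ changes the complexity of initial segments by $O(1)$.
\end{proof}

\subsection{The zeros of a given path}

\begin{definition}
A \emph{profile} is a function $f:\N\to\R$ such that $0\le f(n+1)-f(n)\le1$ for all~$n$. It need not be computable.
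\end{definition}

\begin{lemma}\label{lem:profile}
For every real $z$ there is a profile $f$ with $K(z\uh n)=f(n)+O(\log n)$.
\end{lemma}

\begin{proof}
Let $k(n)=K(z\uh n)$. Then $k(n+1)=k(n)+O(1)$, and for $i\le n$,
\[
k(i)-O(\log n)\le k(n)\le k(i)+(n-i)+O(\log n).
\]
Put $f(0)=0$. Let $f(n+1)=f(n)+1$ if $f(n)<k(n)$, and $f(n+1)=f(n)$ otherwise. Given $n$, let $i$ be least such that the same alternative holds throughout $[i,n]$. Then $f(i)=k(i)+O(1)$. In the first alternative $f(n)=f(i)+n-i$, so $0<k(n)-f(n)\le O(\log n)$. In the second $f(n)=f(i)$, so $0\le f(n)-k(n)\le O(\log n)$.
\end{proof}

By Theorem~\ref{thm:char}, the profile of a positive zero satisfies $f(n)\ge n/2-O(\log n)$. The next theorem shows that there is essentially no other constraint, whatever the path.

\begin{theorem}\label{thm:profile}
Let $B$ be \ML random and let $J\subseteq(0,1)$ be an open interval which meets $Z_B$. Let $f$ be a profile and $\alpha=\liminf_nf(n)/n$. Assume one of the following:
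\begin{itemize}
\item[(i)] $f(n)\ge n/2-O(\sqrt n)$, and $e(n)=\sqrt n$;
\item[(ii)] $\alpha>1/2$, and $e(n)=\log n$;
\item[(iii)] $\alpha>1/2$, the increments of $f$ lie in $[\epsilon,1-\epsilon]$ for some $\epsilon>0$, and $e(n)=1$.
\end{itemize}
Then the set
\[
\big\{x\in Z_B\cap J: K(x\uh n)=f(n)+O(e(n))\big\}
\]
is nonempty and has Hausdorff dimension $\alpha-1/2$.
\end{theorem}

We shall apply Theorem~\ref{thm:hitting} to the measures given by the following proposition. Steering complexity by appending either zeros or incompressible bits is a familiar device; see \cite[Theorem 4.11]{ABS}, which extends a result of J.~Miller. Here we must keep many continuations at each step, and the resulting measure must be tame.

\begin{proposition}\label{prop:measures}
There is an absolute constant $c_1$ with the following property. Let $f$ be a profile and $\theta>0$. For each of the following items there is a tame measure $\mu$ which satisfies it for all $y\in\supp(\mu)$, with constants independent of~$y$:
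\begin{itemize}
\item[(i)] $K(y\uh n)=f(n)+O(\sqrt n)$ and $\mu(y\uh n)=O(2^{-f(n)+c_1\sqrt n})$;
\item[(ii)] $K(y\uh n)=f(n)+O(\log n)$ and $\mu(y\uh n)=O(2^{-f(n)+\theta n})$;
\item[(iii)] $K(y\uh n)=f(n)+O(1)$ and $\mu(y\uh n)=O(2^{-f(n)+\theta n})$, provided that the increments of $f$ lie in $[\epsilon,1-\epsilon]$ for some $\epsilon>0$.
\end{itemize}
\end{proposition}

\begin{proof}
Replacing $f$ by $\lfloor f-f(0)\rfloor$, we may assume that $f(0)=0$ and that all increments are $0$ or~$1$. In case (iii), $f$ then increases by between $\epsilon m-1$ and $(1-\epsilon)m+1$ over any $m$ consecutive steps.

Let $m\ge2$ be a large integer, to be chosen in terms of $\theta$ and~$\epsilon$. We work with blocks of lengths $m_0,m_1,\dots$ and put $n_k=m_0+\dots+m_{k-1}$. The parameters are as follows.
\[
\begin{array}{c|c|c|l}
\text{case}&m_k&p_k&k^+\\\hline
\text{(i)}&2k+1&1/2&k\\
\text{(ii)}&m\lceil\log(k+2)\rceil&1/(k+2)&\text{the least element of }\{0,1,2,4,8,\dots\}\text{ which is}\ge k\\
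\text{(iii)}&m&1/2&k
\end{array}
\]
The blocks are computable from~$m$. So there is a constant $c$, which is absolute in case (i) and is $O(\log m)$ in the other cases, such that for $|\sigma|=n_k$ and $|\tau|=m_k$,
\begin{gather}
K(\sigma0^{m_k})\le K(\sigma)+c,\qquad K(\sigma\tau)\le K(\sigma)+m_k+c,\label{eq:up}\\
\sum_{|\tau'|=m_k}2^{-K(\sigma\tau')}\le2^{c-1}\,2^{-K(\sigma)}.\label{eq:down}
\end{gather}
Inequality~\eqref{eq:down} follows from the coding theorem, since its left-hand side is lower semicomputable and has sum at most $1$ over all such $k$ and~$\sigma$. It implies $K(\sigma\tau)\ge K(\sigma)-c$.

\medskip\noindent\emph{The measure.} For $|\sigma|=n_k$ let
\[
\Phi(\sigma)=\sum\big\{2^{-K(\omega)}:\omega\succeq\sigma,\ |\omega|=n_{k^+}\big\}.
\]
In cases (i) and (iii) this is just $2^{-K(\sigma)}$. We build a tree whose root is the empty string and whose nodes at level $k$ have length~$n_k$. A node $\sigma$ at level $k$ is \emph{high} if $K(\sigma)\ge f(n_k)$, and \emph{low} otherwise. A high node has the single child $\sigma0^{m_k}$. The children of a low node are the $\lceil p_k2^{m_k}\rceil$ extensions of length $n_{k+1}$ on which $\Phi$ is smallest, with ties broken lexicographically. Each child $\sigma\tau$ of a low node thus satisfies
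\begin{equation}\label{eq:select}
\Phi(\sigma\tau)\le\frac{2^{-m_k}}{1-p_k}\sum_{|\tau'|=m_k}\Phi(\sigma\tau').
\end{equation}
Let $\mu$ be the probability measure which divides the mass of each node equally among its children.

To see that $\mu$ is tame, fix $n$ and let $k$ be least with $n_k\ge n$. Then $n'=n_{k^+}$ is $O(n+1)$. The list $\mu_{[n]}$ can be computed from $m$, $n$, the first $n'$ increments of $f$, and the values of $K$ on strings of length at most~$n'$. Since $K$ is upper semicomputable, these values can be recovered from their sum, an integer with $O(n'+1)$ bits. So $K(\mu_{[n]})=O(n+1)$.

\medskip\noindent\emph{Runs of nodes of the same type.} Fix $y\in\supp(\mu)$ and let $\sigma_k=y\uh n_k$. We claim that for $j\le k$,
\begin{align}
K(\sigma_k)&\le K(\sigma_j)+\ell&&\text{if $\sigma_j,\dots,\sigma_{k-1}$ are high,}\label{eq:high}\\
K(\sigma_k)&\ge K(\sigma_j)+n_k-n_j-\ell&&\text{if $\sigma_j,\dots,\sigma_{k-1}$ are low,}\label{eq:low}
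\end{align}
where $\ell=c(k-j)$ in cases (i) and (iii), and $\ell=O(\log(k+2))$ in case (ii). In cases (i) and (iii) this follows directly from \eqref{eq:up}, \eqref{eq:down} and~\eqref{eq:select}.

In case (ii), \eqref{eq:high} holds because $\sigma_k$ is computable from $\sigma_j$ and~$k$. For~\eqref{eq:low}, let $|\sigma|=n_i$. Then
\[
2^{-K(\sigma)-O(1)}\le\Phi(\sigma)\le O\big((i+1)^2\big)\,2^{-K(\sigma)} .
\]
The first inequality comes from extending $\sigma$ by zeros, and the second from the coding theorem, as $\Phi$ has sum at most $1$ on each level. If $i^+>i$, then $\sum_{|\tau|=m_i}\Phi(\sigma\tau)=\Phi(\sigma)$. If $i^+=i$, then this sum is $O(2^{-K(\sigma)})=O(\Phi(\sigma))$, by the same argument as for~\eqref{eq:down}, because $i\mapsto(i+1)^+$ is injective on such~$i$. The second situation arises for only $O(\log(k+2))$ indices $i<k$, and $\prod_{i<k}(1-p_i)^{-1}=k+1$. So~\eqref{eq:select} gives $\Phi(\sigma_k)\le(k+2)^{O(1)}2^{-(n_k-n_j)}\Phi(\sigma_j)$, and \eqref{eq:low} follows.

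\medskip\noindent\emph{The complexity of $y$.} Let $D_k=K(\sigma_k)-f(n_k)$. By \eqref{eq:up} and~\eqref{eq:down}, $|D_{k+1}-D_k|\le m_k+c$. Given $k$, let $j$ be least such that $\sigma_j,\dots,\sigma_k$ have the same type. Either $j=0$ or the type changes at $j$, so $|D_j|\le m_k+O(1)$. Put $d=f(n_k)-f(n_j)$, so that $0\le d\le n_k-n_j$. According to the type of the run, we have
\[
0\le D_k\le D_j+\ell-d\qquad\text{or}\qquad0>D_k\ge D_j-\ell+(n_k-n_j-d).
\]
In cases (i) and (ii), $\ell=O(m_k)$. In case (iii), take $m$ so large that $\epsilon m-1\ge c$; then both $d$ and $n_k-n_j-d$ are at least~$\ell$. In all cases $D_k=O(m_k)$. It follows that $K(y\uh n)=f(n)+O(m_k)$ for $n_k\le n<n_{k+1}$, and $m_k$ is $O(\sqrt n)$, $O(\log n)$ and $O(1)$ in the three cases.

\medskip\noindent\emph{The mass of $y\uh n$.} If $\sigma_i$ is high, then $\mu(\sigma_{i+1})=\mu(\sigma_i)$. If it is low, then $\mu(\sigma_{i+1})\le2^{-m_i}\mu(\sigma_i)/p_i$. By~\eqref{eq:up}, the quantity $K(\sigma_i)+\log\mu(\sigma_i)$ grows by at most $c+\log(1/p_i)$ at step~$i$ in either event. So for $n_k\le n<n_{k+1}$,
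\[
\log\mu(y\uh n)\le-f(n)+O(m_k)+\sum_{i<k}\big(c+\log(1/p_i)\big).
\]
In case (i) we have $k\le\sqrt n$ and all constants are absolute. In case (ii) the sum is at most $n/m+o(n)$. In case (iii) it is at most $(c+1)n/m$. Taking $m$ large gives the stated bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
In case (i), first replace $f$ by
\[
\max\big(f(n),\ \min(n,\ n/2+(c_1+1)\sqrt n)\big).
\]
This is a profile, and it differs from $f$ by $O(\sqrt n)$. In cases (ii) and (iii), fix $0<\theta<\alpha-1/2$. Let $\mu$ be given by the corresponding item of Proposition~\ref{prop:measures}. In the notation of Theorem~\ref{thm:hitting}, we have $\delta_n=O(2^{-\sqrt n})$ in case (i), and $\delta_n$ decreases exponentially in the other cases. So $r_0<\infty$.

Choose $\rho$ such that $I_\rho\subseteq J$ and $I_\rho$ meets $Z_B$, and let $\nu$ be given by Theorem~\ref{thm:hitting}. Each $x\in\supp(\nu)$ is a zero in $J$ of the form $\tau y$ with $y\in\supp(\mu)$. Hence $K(x\uh n)=K(y\uh n)+O(1)=f(n)+O(e(n))$. This shows that our set is nonempty.

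Suppose that $0<\beta<\alpha-1/2$, and in cases (ii) and (iii) take $\theta<\alpha-1/2-\beta$. Then $r_n=O(2^{-\beta n})$, so $\nu(\pi)=O(2^{-\beta|\pi|})$. By the mass distribution principle \cite[Chapter 4]{MP}, our set has dimension at least~$\beta$. Its dimension is therefore at least $\alpha-1/2$.

For the reverse inequality, we show that for all $\alpha\ge1/2$,
\begin{equation}\label{eq:upper}
\dim\{x\in Z_B:\cdim(x)\le\alpha\}\le\alpha-1/2 .
\end{equation}
Fix $\beta>\alpha$ and a rational $a>0$. Consider the intervals $I_\sigma\subseteq[a,1]$ which meet $Z_B$ and satisfy $K(\sigma)\le\beta|\sigma|$. Each zero $x>a$ with $\cdim(x)\le\alpha$ lies in infinitely many of them. For such an interval $|I_\sigma|^{\beta-1/2}\le2^{|\sigma|/2-K(\sigma)}$, and these numbers have a finite sum by Lemma~\ref{lem:count}. So the zeros in question form a null set for $(\beta-1/2)$-dimensional Hausdorff measure, and \eqref{eq:upper} follows.
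\end{proof}

The first item of the next corollary proves the conjecture stated in \cite[Question 1]{ABS}.

\begin{corollary}\label{cor:spectrum}
Let $B$ be \ML random.
\begin{itemize}
\item[(i)] $\{\cdim(x):x\in Z_B,\ x>0\}=[1/2,1]$.
\item[(ii)] For each $\alpha\in[1/2,1]$, the set $\{x\in Z_B:\cdim(x)=\alpha\}$ is dense in $Z_B$ and has Hausdorff dimension $\alpha-1/2$.
\item[(iii)] For each $\alpha\in(1/2,1)$, $B$ has a zero $x$ with $K(x\uh n)=\alpha n+O(1)$.
\item[(iv)] Whenever $1/2\le\alpha\le\beta\le1$, $B$ has a zero $x$ such that $\cdim(x)=\alpha$ and $\limsup_nK(x\uh n)/n=\beta$.
\end{itemize}
\end{corollary}

\begin{proof}
Recall that $0$ is not isolated in $Z_B$ and that $B(1)\neq0$ \cite[Propositions 3.4 and 3.5]{ABS}. So $Z_B\cap(0,1)$ is nonempty and dense in $Z_B$. Positive zeros have dimension at least $1/2$ by Theorem~\ref{thm:char}. For (i)--(iii), apply Theorem~\ref{thm:profile} to $f(n)=\alpha n$ and use~\eqref{eq:upper}. For (iv), let $f(0)=0$ and let $f$ have slopes $\alpha$ and $\beta$ alternately on intervals whose lengths grow fast enough.
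\end{proof}

Combining Theorem~\ref{thm:char}, Lemma~\ref{lem:profile} and Theorem~\ref{thm:profile}, we see that all \ML random paths have zeros of nearly the same complexities.

\begin{corollary}\label{cor:universal}
Let $z>0$ be a zero of some \ML random path. Then every \ML random path has a zero $x$ with $K(x\uh n)=K(z\uh n)+O(\sqrt n)$. If $\cdim(z)>1/2$, then $O(\sqrt n)$ can be replaced by $O(\log n)$.
\end{corollary}

\subsection{Optimality of the error terms}

One might hope that a logarithmic error suffices in dimension $1/2$ as well. This fails on every path. Near the critical line $n/2$, there are more profiles than there are zeros of such low complexity.

\begin{theorem}
For every \ML random $B$ there are a profile $f$ with $f(n)\ge n/2$, and a zero $z$ of some other \ML random path, such that $K(z\uh n)=f(n)+O(\log n)$ and
\[
\limsup_n\frac{|K(x\uh n)-f(n)|}{\sqrt n}\ge\frac1{10}\qquad\text{for all }x\in Z_B\setminus\{0\}.
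\]
Thus $O(\sqrt n)$ cannot be replaced by $o(\sqrt n)$ in Theorem~\ref{thm:profile}(i) or in Corollary~\ref{cor:universal}.
\end{theorem}

\begin{proof}
For $b\in2^\omega$ and $j^2\le n\le(j+1)^2$, let
\[
f_b(n)=\frac n2+\frac{\sqrt n}4+\frac{b_j}4\min\big(n-j^2,\ (j+1)^2-n\big).
\]
The increments of $f_b$ lie in $[1/4,1]$, so $f_b$ is a profile. Fix a rational $a>0$ and an integer $j_0\ge2$. Let $X$ be the set of $b$ for which some zero $x>2a$ of $B$ satisfies
\[
|K(x\uh n)-f_b(n)|<\sqrt n/10\qquad\text{for all }n\ge j_0^2 .
\]
We show that $X$ is null for the uniform measure on $2^\omega$.

Let $k$ be large, let $x$ witness that $b\in X$, and put $\sigma=x\uh k^2$. Then $I_\sigma\subseteq[a,1]$, $I_\sigma$ meets $Z_B$, and $K(\sigma)\le k^2/2+k/2$. By Lemma~\ref{lem:count} there are only $O(2^{k/2})$ such strings. Moreover, $\sigma$ determines $b_j$ for $j_0\le j<k$. Indeed, at $n=j^2+j$ the two possible values of $f_b(n)$ differ by $j/4$, which exceeds $\sqrt n/5$. So $X$ has outer measure $O(2^{k/2}2^{j_0-k})$ for all large $k$, and is null.

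Choose $b$ outside these countably many null sets and let $f=f_b$. Then the displayed lower bound holds for every positive zero of~$B$. By Proposition~\ref{prop:measures}(ii) there is a real $z$ with $K(z\uh n)=f(n)+O(\log n)$. Since $f(n)\ge n/2+\sqrt n/4$, we have $F(z)<\infty$. By Theorem~\ref{thm:char}, $z$ is a zero of some \ML random path.
\end{proof}

Finally, the error term in Theorem~\ref{thm:profile}(ii) cannot be lowered either. The reason is a standard oscillation phenomenon which has nothing to do with Brownian motion.

\begin{proposition}
No real $x$ satisfies $K(x\uh n)=n+o(\log n)$.
\end{proposition}

\begin{proof}
Let $u(\sigma)=\sum_{\tau\preceq\sigma}2^{-K(\tau)-(|\sigma|-|\tau|)}$. This function is lower semicomputable and has sum at most $1$ over the strings of each length. By the coding theorem, $K(\sigma)\le-\log u(\sigma)+O(\log\log|\sigma|)$ whenever $|\sigma|$ is a power of~$2$. If $K(x\uh i)=i+o(\log i)$, then
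\[
u(x\uh n)=2^{-n}\sum_{i\le n}2^{i-K(x\uh i)}\ge2^{-n}n^{1-o(1)} .
\]
Hence $K(x\uh n)\le n-(1-o(1))\log n$ when $n$ is a power of $2$, a contradiction.
\end{proof}

\end{document}
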